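\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{{\mathbb{S}^{d-1}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\numberwithin{equation}{section}

\begin{document}

\title[Inverse localization on flat tori]{An elementary proof of the inverse localization theorem for flat tori}
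\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso, Garc\'ia-Ruiz and Peralta-Salas proved that the rescaled Laplace eigenfunctions of a flat torus approximate every solution of the Helmholtz equation exactly when the quadratic form giving the spectrum is a multiple of an integer form. Their proof rests on three equidistribution theorems for lattice points on ellipsoids, one for each of the cases $d=2$, $d=3$ and $d\geq4$. We give a short proof, the same in all dimensions, that needs only linear algebra, Green's formula and the interior regularity of harmonic functions. In the integer case it shows that one can use the eigenvalues $(n!)^2\mu$, where $\mu$ is any positive eigenvalue. In the non-integer case it bounds the error from below by a constant that does not depend on the torus.
\end{abstract}

\maketitle

\section{Introduction}

A high energy eigenfunction of a flat torus is a trigonometric polynomial whose frequencies are lattice points on a large sphere, so questions about its shape often lead to analytic number theory. This note deals with a question of this kind for which very little arithmetic turns out to be necessary.

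Let $d\geq2$, let $\Ga\subset\RR^d$ be a lattice of full rank and set $\TT_\Ga:=\RR^d/\Ga$. We regard an eigenfunction of~$\TT_\Ga$ with eigenvalue $\la>0$ as a real $\Ga$-periodic solution of $\De u+\la u=0$ on~$\RR^d$. Its rescaling $u(\,\cdot\,/\sqrt\la)$ then solves the Helmholtz equation
\begin{equation}\label{E.Helm}
\De h+h=0\,.
\end{equation}
The following notion, taken from~\cite{EGP}, expresses that every solution of~\eqref{E.Helm} is a limit of such rescalings.

\begin{definition}\label{D.IL}
We say that $\TT_\Ga$ has the \emph{inverse localization property} if, whenever $h$ is a real solution of~\eqref{E.Helm} on~$\RR^d$, $B$ is a ball and $l\geq1$ is an integer, one can find eigenfunctions~$u_n$ with eigenvalues $\la_n\to\infty$ such that $u_n(\,\cdot\,/\sqrt{\la_n})\to h$ in~$C^l(B)$.
\end{definition}

Inverse localization was introduced by Enciso, Peralta-Salas and Torres de Lizaur, who proved it on round spheres and standard tori, first for Beltrami fields~\cite{EPT1} and then for Laplace eigenfunctions~\cite{EPT2}. It serves to transplant structurally stable features of Euclidean waves, such as nodal components of prescribed topology, to eigenfunctions. Later work treats integrable billiards~\cite{billiards} and gives quantitative bounds on the standard three-dimensional torus~\cite{Charron}.

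The eigenvalues of a general flat torus are the values on~$\ZZ^d$ of a positive definite quadratic form~$Q_\Ga$, whose definition is recalled in Section~\ref{S.tori}. Let us call $\sum_{i\leq j}b_{ij}k_ik_j$ an \emph{integer form} when all the~$b_{ij}$ are integers. Our purpose is to give a simple proof of the following theorem of Enciso, Garc\'ia-Ruiz and Peralta-Salas~\cite[Theorem~1.2]{EGP}:

\begin{theorem}\label{T.main}
Inverse localization holds on~$\TT_\Ga$ if and only if $Q_\Ga$ is a real multiple of an integer form.
\end{theorem}

Their second result~\cite[Theorem~1.3]{EGP} follows from it in a few lines:

\begin{corollary}\label{C.lattices}
Inverse localization holds on~$\TT_\Ga$ if $r\Ga\subset\ZZ^d$ for some $r>0$, and it fails for almost every lattice~$\Ga$.
\end{corollary}

The proof of Theorem~\ref{T.main} in~\cite{EGP} is the only earlier one that we know of. There, $h$ is approximated by a finite Fourier--Bessel series, the series is written as an integral of plane waves, and the integral is recovered as a limit of averages over the lattice points on large ellipsoids. The last step requires these points to equidistribute. This is obtained from the circle method if $d\geq4$, from the theory of modular forms of half-integral weight if $d=3$ (see~\cite[Chapter~11]{Iwaniec} for both), and from a reduction to a theorem of Cilleruelo and C\'ordoba~\cite{CC} if $d=2$.

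Our main observation is that equidistribution can be dispensed with, because both the eigenvalue and the Fourier coefficients are at our disposal. It is enough to have a dense set of directions, every finite subset of which occurs in a single eigenspace. For an integer form, one gets such a set by reflecting one frequency across the hyperplanes orthogonal to the others and clearing denominators. The two remaining steps can be simplified as well. The approximation by plane waves follows from a symmetry of spherical means, with no spherical harmonics or Bessel functions. The obstruction for non-integer forms comes from the fact that a solvable linear system with rational coefficients has a rational solution.

Several of the ideas are borrowed. Riemann sums with rational nodes are used on the standard torus in~\cite{EPT1,EPT2}, where the nodes are supplied by equidistribution. The density of the rational points on a quadric is proved by the classical chord construction (see~\cite{Schmutz} for the round sphere), and clearing the denominators of finitely many rational directions is a familiar step in convex integration~\cite[Section~5.4]{BV}. The density of plane waves is also classical (see~\cite{MHP} for quantitative versions), and we claim no novelty for its statement. In the non-integer case, the idea of testing the radial solution with a second order operator is due to~\cite[Lemma~4.3]{EGP}. We construct the operator differently, by the argument with which Korkine and Zolotareff~\cite{KZ} showed that perfect forms are proportional to rational ones.

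Section~\ref{S.tori} fixes the notation, and Section~\ref{S.waves} contains the approximation by plane waves. The two implications of Theorem~\ref{T.main} are proved, each in a slightly sharper form, in Sections~\ref{S.no} and~\ref{S.yes}. The corollary is deduced in Section~\ref{S.cor}.

\section{Rescaled eigenfunctions of flat tori}\label{S.tori}

Write $\Ga=A\ZZ^d$ with $A$ an invertible matrix, and put
\[
L:=2\pi(A^T)^{-1}\,,\qquad Q_\Ga(k):=|Lk|^2\,.
\]
The exponentials $e^{ix\cdot Lk}$ with $k\in\ZZ^d$ form an orthogonal basis of $L^2(\TT_\Ga)$, on which $-\De$ acts with eigenvalues~$Q_\Ga(k)$. To each eigenvalue $\la>0$ we attach the finite subset
\[
S_\la:=\big\{Lk/\sqrt\la:\ k\in\ZZ^d,\ Q_\Ga(k)=\la\big\}
\]
of the unit sphere~$\Sph$. The rescaled eigenspace is then
\[
\cV_\la:=\bigg\{\operatorname{Re}\sum_{\xi\in S_\la}c_\xi\,e^{ix\cdot\xi}:\ c_\xi\in\mathbb C\bigg\}\,.
\]
Its nonzero elements are dense in it, so it makes no difference in Definition~\ref{D.IL} whether $0$ counts as an eigenfunction.

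\section{Helmholtz solutions and sums of plane waves}\label{S.waves}

We shall need two standard facts about a solution~$w$ of~\eqref{E.Helm} on~$\RR^d$. It is real analytic, and for open balls with $\overline B\subset B'$ it satisfies
\begin{equation}\label{E.interior}
\|w\|_{C^l(B)}\leq C(l,B,B')\,\|w\|_{L^2(B')}\,.
\end{equation}
Both follow from the corresponding properties of harmonic functions~\cite[Section~2.2.3]{Evans}, since $e^tw(x)$ is harmonic on~$\RR^{d+1}$. The goal of this section is the following approximation result.

\begin{theorem}\label{T.waves}
Let $D$ be a dense subset of~$\Sph$. Every solution~$h$ of~\eqref{E.Helm} on~$\RR^d$ can be approximated in~$C^l(B)$, for any~$l$ and any ball~$B$, by finite linear combinations of the functions $e^{ix\cdot\xi}$ with $\xi\in D$.
\end{theorem}

It is a consequence of an identity for spherical means, in which $d\si$ stands for the surface measure.

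\begin{lemma}\label{L.sym}
If $g$ and~$h$ are complex solutions of~\eqref{E.Helm} on~$\RR^d$, the function
\[
F(r,s):=\int_\Sph g(r\xi)\,h(s\xi)\,d\si(\xi)
\]
satisfies $F(r,s)=F(s,r)$ for all $r,s\in\RR$.
\end{lemma}

\begin{proof}
Green's formula on the unit ball, applied to $g(rx)$ and $h(sx)$, reads
\[
(r\partial_r-s\partial_s)F(r,s)=(s^2-r^2)\int_0^1F(tr,ts)\,t^{d-1}\,dt\,.
\]
This linear equation is invariant under the exchange of $r$ and~$s$, so it also holds for the real analytic function $G(r,s):=F(r,s)-F(s,r)$. Suppose that $G\not\equiv0$, and let $G_N$ be the nonzero homogeneous part of lowest degree, say~$N$, in its Taylor series at the origin. The right hand side of the equation for~$G$ has no terms of degree~$N$, so $(r\partial_r-s\partial_s)G_N=0$. As this operator multiplies $r^js^k$ by $j-k$, the polynomial $G_N$ is a multiple of a power of~$rs$. This is impossible because $G_N$ is antisymmetric.
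\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.waves}]
By~\eqref{E.interior}, it suffices to approximate~$h$ uniformly on an arbitrary ball $|x|\leq R$. Write $x=r\te$ with $0\leq r\leq R$ and $\te\in\Sph$. Consider the trigonometric polynomials
\[
\vp_m(t):=c_m(1+\sin t)^m=\sum_{|j|\leq m}a_{mj}\,e^{ijt}\,,
\]
with $c_m>0$ chosen so that $\vp_m(\te\cdot\xi)\,d\si(\xi)$ is a probability measure. By rotational symmetry, $c_m$ does not depend on~$\te$. Since $1+\sin t$ is positive and strictly increasing on $[-1,1]$, these measures concentrate at~$\te$ as $m\to\infty$: for $0<\de<1$, the mass of $\{\xi:\te\cdot\xi\leq1-2\de\}$ is at most $C_\de\big(\frac{1+\sin(1-2\de)}{1+\sin(1-\de)}\big)^m$. As $h$ is uniformly continuous on $|x|\leq R$, it follows that
\[
h_m(x):=\int_\Sph\vp_m(\te\cdot\xi)\,h(r\xi)\,d\si(\xi)
\]
converges to $h(x)$ uniformly there. Applying Lemma~\ref{L.sym} to each term of~$\vp_m$, with $g(y):=e^{i\te\cdot y}$ and $s:=j$, we find that
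\[
h_m(x)=\int_\Sph e^{ix\cdot\xi}f_m(\xi)\,d\si(\xi)\,,\qquad
f_m(\xi):=\sum_{|j|\leq m}a_{mj}\,h(j\xi)\,.
\]
Finally, given $\eta>0$, take a finite subset of~$D$ that comes within~$\eta$ of every point of the sphere, and replace~$\xi$ in the exponential by a nearest point of this subset. This turns $h_m$ into a linear combination of the required kind, with an error of at most $R\eta\|f_m\|_{L^1(\Sph)}$. It remains to take $m$ large and then $\eta$ small.
\end{proof}

\begin{remark}
Lemma~\ref{L.sym} is a relative of \'Asgeirsson's mean value theorem~\cite{Asg}, and it can also be read off from the Fourier--Bessel expansions of $g$ and~$h$. The kernels~$\vp_m$ play the role of Landau's kernels in the proof of the Weierstrass approximation theorem.
\end{remark}

\section{Non-integer forms and an obstruction of second order}\label{S.no}

We now show that, in the non-integer case, all rescaled eigenfunctions stay away from the real solution of~\eqref{E.Helm} given by
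\[
\cJ(x):=\int_\Sph e^{ix\cdot\xi}\,d\si(\xi)\,.
\]
This proves the ``only if'' half of Theorem~\ref{T.main}. It also recovers~\cite[Theorem~4.1]{EGP}, with a constant that is independent of the lattice.

\begin{theorem}\label{T.no}
For each ball $B\subset\RR^d$ there is some $\ep>0$ with the following property. If $Q_\Ga$ is not a multiple of an integer form, then $\|\cJ-v\|_{L^2(B)}>\ep$ for every eigenvalue $\la>0$ of~$\TT_\Ga$ and every $v\in\cV_\la$.
\end{theorem}

The hypothesis on~$Q_\Ga$ enters through the next lemma.

\begin{lemma}\label{L.cone}
If $Q_\Ga$ is not a multiple of an integer form, then for each eigenvalue $\la>0$ there is a nonzero real quadratic form~$P$ that vanishes on~$S_\la$.
\end{lemma}

\begin{proof}
The conditions
\[
q(k)=1\quad\text{for all $k\in\ZZ^d$ with $Q_\Ga(k)=\la$}
\]
form a linear system, with integer entries, for the coefficients of a quadratic form~$q$. It has the real solution $Q_\Ga/\la$, so by Gaussian elimination it has a rational solution~$q$. By hypothesis $q\neq Q_\Ga/\la$, and we can take $P:=(q-Q_\Ga/\la)\circ L^{-1}$.
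\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.no}]
Fix an open ball~$B_0$ whose closure lies in the interior of~$B$. If $P$ is a real quadratic form and $P(\nabla)\cJ$ vanishes on~$B_0$, then it vanishes everywhere by analyticity, so
\[
0=\big(P(\nabla)^2\cJ\big)(0)=\int_\Sph P^2\,d\si
\]
and $P=0$. Thus $P\mapsto\|P(\nabla)\cJ\|_{C^0(B_0)}$ is a norm on the finite-dimensional space of real quadratic forms. It is therefore at least $c|P|$, where $|P|$ is the sum of the absolute values of the coefficients and $c>0$ depends only on~$B_0$.

Now let $v\in\cV_\la$ and take $P$ from Lemma~\ref{L.cone}. Since $P(\nabla)e^{ix\cdot\xi}=-P(\xi)e^{ix\cdot\xi}$, we have $P(\nabla)v=0$. Hence, by~\eqref{E.interior},
\[
c|P|\leq\|P(\nabla)(\cJ-v)\|_{C^0(B_0)}\leq|P|\,\|\cJ-v\|_{C^2(B_0)}\leq C|P|\,\|\cJ-v\|_{L^2(B)}\,,
\]
with $C$ depending only on $B_0$ and~$B$. Any positive $\ep<c/C$ will do.
\end{proof}

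\section{Integer forms and rational reflections}\label{S.yes}

Throughout this section, $Q_\Ga$ is a multiple of an integer form and $\mu$ is any positive eigenvalue of~$\TT_\Ga$. The next statement gives the ``if'' half of Theorem~\ref{T.main}. As in~\cite[Theorem~5.1]{EGP}, one sequence of eigenvalues serves for all solutions.

\begin{theorem}\label{T.yes}
The numbers $\la_n:=(n!)^2\mu$ are eigenvalues of~$\TT_\Ga$, and
\[
\lim_{n\to\infty}\ \inf_{v\in\cV_{\la_n}}\|h-v\|_{C^l(B)}=0
\]
for every real solution~$h$ of~\eqref{E.Helm} on~$\RR^d$, every ball~$B$ and every~$l$.
\end{theorem}

We shall take the directions of the plane waves from the set
\[
W:=\big\{Lk/\sqrt\mu:\ k\in\QQ^d\big\}\,,
\]
which is a vector space over~$\QQ$ and is dense in~$\RR^d$.

\begin{lemma}\label{L.dense}
The set $W\cap\Sph$ is dense in~$\Sph$.
\end{lemma}

\begin{proof}
Since $\mu$ is a value of~$Q_\Ga$ on~$\ZZ^d$, the form $Q_\Ga/\mu$ has rational coefficients. By polarization, the scalar product of any two vectors of~$W$ is rational. Pick $a\in S_\mu\subset W\cap\Sph$ and, for $z\neq0$, let
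\[
\rho(z):=a-2\,\frac{a\cdot z}{z\cdot z}\,z
\]
be the reflection of~$a$ across the hyperplane~$z^\perp$. The map $\rho:\RR^d\setminus\{0\}\to\Sph$ is continuous. It is onto, because $\rho(a-\xi)=\xi$ for every unit vector $\xi\neq a$ and $\rho(z)=a$ for $z\perp a$. The image of the dense set $W\setminus\{0\}$ is therefore dense in~$\Sph$, and by the formula for~$\rho$ it is contained in~$W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.yes}]
If $Q_\Ga(k)=\mu$ with $k\in\ZZ^d$, then $Q_\Ga(n!\,k)=\la_n$, so $\la_n$ is an eigenvalue. Let $\ep>0$. By Lemma~\ref{L.dense} and Theorem~\ref{T.waves}, and because $h$ is real, there is a finite sum
\[
v(x)=\operatorname{Re}\sum_jc_j\,e^{ix\cdot\xi_j}\,,\qquad \xi_j=Lk_j/\sqrt\mu\in\Sph\,,\quad k_j\in\QQ^d\,,
\]
such that $\|h-v\|_{C^l(B)}<\ep$. For all large~$n$, each of the finitely many vectors $n!\,k_j$ lies in~$\ZZ^d$. Then $\xi_j=L(n!\,k_j)/\sqrt{\la_n}$ belongs to~$S_{\la_n}$, and so $v\in\cV_{\la_n}$.
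\end{proof}

This completes the proof of Theorem~\ref{T.main}.

\begin{remark}
The sequence~$\la_n$ is very sparse. Equidistribution gives further information that is not part of Theorem~\ref{T.main} and that our argument does not recover. For instance, on $(\RR/2\pi\ZZ)^d$ with $d\geq3$ one may use the sequence of all odd squares~\cite{EPT2}. However, the application to nodal sets and critical points in~\cite[Theorem~7.1]{EGP} needs only the conclusion of Theorem~\ref{T.yes}, so it holds along $(n!)^2\mu$ and no longer depends on analytic number theory.
\end{remark}

\section{Proof of Corollary~\ref{C.lattices}}\label{S.cor}

The matrix of~$Q_\Ga$ is $L^TL=4\pi^2(A^TA)^{-1}$, and the inverse of a rational matrix is rational. By Theorem~\ref{T.main}, inverse localization therefore holds exactly when the Gram matrix $A^TA$ is a multiple of a rational matrix. This is the case if $rA$ has integer entries, which proves the first assertion.

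The same condition forces the first two columns $a_1,a_2$ of~$A$ to satisfy $|a_1|^2=t|a_2|^2$ for some $t\in\QQ$. For each~$t$ this is a nontrivial polynomial equation in the entries of~$A$. The matrices~$A$ for which inverse localization holds thus lie in a countable union of null sets, which proves the second assertion.\qed

\bibliographystyle{amsplain}
\begin{thebibliography}{99}\frenchspacing

\bibitem{Asg}
L. \'Asgeirsson, \"Uber eine Mittelwertseigenschaft von L\"osungen homogener linearer partieller Differentialgleichungen 2.~Ordnung mit konstanten Koeffizienten, Math. Ann. 113 (1937) 321--346.

\bibitem{BV}
T. Buckmaster, V. Vicol, Convex integration and phenomenologies in turbulence, EMS Surv. Math. Sci. 6 (2019) 173--263; arXiv:1901.09023.

\bibitem{Charron}
P. Charron, Extension properties of solutions to the Helmholtz equation in $\RR^3$ and approximation by rescaled toral eigenfunctions, arXiv:2612.11219.

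\bibitem{CC}
J. Cilleruelo, A. C\'ordoba, Lattice points on ellipses, Duke Math. J. 76 (1994) 741--750.

\bibitem{EGP}
A. Enciso, A. Garc\'ia-Ruiz, D. Peralta-Salas, Localization properties of high-energy eigenfunctions on flat tori, Int. Math. Res. Not. 2023, no.~24, 20988--21014. Statements are numbered as in arXiv:2111.06810.

\bibitem{billiards}
A. Enciso, A. Garc\'ia-Ruiz, D. Peralta-Salas, Local limits of high energy eigenfunctions on integrable billiards, arXiv:2502.01291.

\bibitem{EPT1}
A. Enciso, D. Peralta-Salas, F. Torres de Lizaur, Knotted structures in high-energy Beltrami fields on the torus and the sphere, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017) 995--1016.

\bibitem{EPT2}
A. Enciso, D. Peralta-Salas, F. Torres de Lizaur, High-energy eigenfunctions of the Laplacian on the torus and the sphere with nodal sets of complicated topology, Springer Proc. Math. Stat. 346 (2021) 245--261.

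\bibitem{Evans}
L.C. Evans, \emph{Partial differential equations}, 2nd ed., AMS, Providence, 2010.

\bibitem{Iwaniec}
H. Iwaniec, \emph{Topics in classical automorphic forms}, AMS, Providence, 1997.

\bibitem{KZ}
A. Korkine, G. Zolotareff, Sur les formes quadratiques positives, Math. Ann. 11 (1877) 242--292.

\bibitem{MHP}
A. Moiola, R. Hiptmair, I. Perugia, Plane wave approximation of homogeneous Helmholtz solutions, Z. Angew. Math. Phys. 62 (2011) 809--837.

\bibitem{Schmutz}
E. Schmutz, Rational points on the unit sphere, Cent. Eur. J. Math. 6 (2008) 482--487.

\end{thebibliography}

\end{document}
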